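\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{complem}[thm]{Complement}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Moduli of Sasaki--Einstein metrics on connected sums of $S^2\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Einstein metrics with positive constant often move in continuous families, and one would like to know how many parameters such a family can have. We consider the manifolds $M_k=k\#(S^2\times S^3)$, including $M_0=S^5$.

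For $k\geq 6$, Koll\'ar \cite{kol07} constructed infinitely many $(2k-2)$-dimensional families of Einstein metrics on $M_k$. His metrics are Sasaki--Einstein. We determine, for every $k$, the largest dimension for which such a statement holds in this class. Families and their types are defined in (\ref{family}).

\begin{thm}\label{main}
Set $d_0=d_1=8$, $d_2=6$ and $d_k=2k$ for $k\geq 3$.
\begin{enumerate}
\item For every $k\geq 0$ there are $d_k$-dimensional families of Sasaki--Einstein metrics on $M_k$ of infinitely many types.
\item The families of Sasaki--Einstein metrics on $M_k$ of dimension greater than $d_k$ belong to finitely many types, for all $k$ taken together. In particular, for $k\gg 1$ the largest dimension of a family is exactly $2k$.
\item Every family of Sasaki--Einstein metrics on $M_k$ has dimension at most $2k+16$. On $S^5$ this bound is attained.
\end{enumerate}
\end{thm}

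For $k\geq 3$ the families in (1) are not new. They are deformations of metrics of Collins and Sz\'ekelyhidi \cite{cs}, which give infinitely many $2k$-dimensional families for every $k$. The family attaining the bound in (3) is due to Boyer, Macarini and van Koert \cite{bmk}. To my knowledge, the families for $k\leq 2$ and both upper bounds are new.

Liu, Sano and Tasin \cite{lst} found families of unbounded dimension on every odd dimensional sphere of dimension at least 9, and noted that their construction gives no such result on $S^5$. By (3), none exists.

The proof does not list the exceptions in (2), and it gives no value of $k$ beyond which there are none. It says nothing about Einstein metrics that are not Sasakian.
\medskip

As in \cite{kol07, kol05}, we work with the 2-dimensional orbifold over which the manifold is a Seifert bundle. Riemann--Roch shows that it has $k+x$ complex moduli, where $x$ is controlled by the intersection points of the branch curves. An unbounded sequence of such orbifolds carries divisors with small log discrepancy, and these are studied with Shokurov's complements \cite{sho}. The K\"ahler--Einstein condition then leaves very few ways to have $x>0$. The method of mapping to a minimal ruled surface and locating the possible blow ups is borrowed from \cite{kol09}.

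\section{Del Pezzo orbifolds}

\begin{defn}\label{orb}
A {\it Del Pezzo orbifold} is a compact complex 2-dimensional orbifold $\cS=(S,\Delta)$, $\Delta=\sum_{i=1}^n(1-\frac1{m_i})D_i$, with cyclic local groups, such that $H:=-(K_S+\Delta)$ is ample and the {\it branch curves} $D_i$ are rational.

Then $S$ is rational, the pair is locally toric, and the $D_i$ are smooth. A point lying on two branch curves is called a {\it node}. The two multiplicities at a node are relatively prime. Set $k=\rho(S)-1$, where $\rho$ is the Picard number.

We use the same letter for a curve and its birational transforms, and for $H$ and its pull backs. Let $A(v)$ be the log discrepancy of a prime divisor $v$ on or over $S$. On the minimal resolution $\tilde S$ we have $-H=K+\tilde\Delta$ with $\tilde\Delta=\sum(1-A(v))v\geq 0$. The minimum of $A$, denoted by $\mld\cS$, is attained by a curve on $\tilde S$. We use the following facts throughout.
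\begin{enumerate}
\item The curves over a singular point form a chain. A branch curve through the point meets this chain once, at an end.
\item The curves of $\tilde S$ over a node have $A<\frac12$. An exceptional curve that meets a branch curve has $A\leq\frac34$.
\item A curve on $\tilde S$ with negative self intersection is exceptional, a branch curve or a $(-1)$-curve.
\end{enumerate}
The first two follow from the toric description, and the last from $H$ being ample.
\end{defn}

\begin{say}[Metrics and orbifolds]\label{seifert}
See \cite{bg, kol05} for the following. Given a Sasaki--Einstein metric on $M_k$, take the circle generated by the Reeb field. If the Reeb flow is not periodic, take a nearby circle in its closure. The quotient is a simply connected Del Pezzo orbifold with $\rho=k+1$. The branch curves are rational since, by \cite[5.7]{kol05}, a simply connected Seifert bundle has
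$$
H_2=\ZZ^{\rho-1}+\textstyle\sum(\ZZ/m_i)^{2g(D_i)}.
$$
In the periodic case $\cS$ is K\"ahler--Einstein. Otherwise it has a nontrivial $\CC^*$-action. In both cases $\cS$ determines the complex cone over $M_k$, and the cone determines the metric up to isometry \cite{msy, ns}.

Conversely, let $\cS$ be a simply connected K\"ahler--Einstein Del Pezzo orbifold whose local groups act faithfully on the orbifold canonical bundle. The Seifert bundle whose Chern class is the primitive positive multiple of $H$ is smooth, simply connected and Sasaki--Einstein. It is therefore spin, and by \cite{smale} it is $M_k$. Unless the metric is round, its cone has holonomy $SU(3)$. So the metric determines $\cS$ up to complex conjugation.
\end{say}

\begin{defn}\label{family}
A {\it $2d$-dimensional family} of Sasaki--Einstein metrics is one whose orbifolds form a locally trivial holomorphic family over a connected complex manifold of dimension $d$, each orbifold occurring at most countably often. Its {\it type} is the deformation class of these orbifolds.
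\end{defn}

\begin{say}[K\"ahler--Einstein metrics]\label{ke}
For a divisor $v$ over $S$, let $\tau(v)$ be the largest $t$ such that $H-tv$ is pseudo-effective, and set
$\sigma(v)=\frac1{H^2}\int_0^\infty\vol(H-tv)\,dt$.
\begin{enumerate}
\item If $(S,\Delta+\frac34\Theta)$ is klt for every effective $\QQ$-divisor $\Theta\equiv H$, then $\cS$ is K\"ahler--Einstein \cite{dk}.
\item If $\cS$ is K\"ahler--Einstein, then $\sigma(v)\leq A(v)$ for every $v$ \cite{berman, fujita}. Since $\tau\leq3\sigma$, this gives $\tau(v)\leq 3A(v)$.
\end{enumerate}
\end{say}

\begin{say}[Complements]\label{compl}
A {\it complement} is a divisor $B\geq\Delta$ such that $(S,B)$ is log canonical and $K_S+B\sim_\QQ0$. It is an {\it $N$-complement} if $N(K_S+B)\sim0$. Let $(X,B_X)$ be a dlt modification. If two components of $\lfloor B_X\rfloor$ meet, then $B$ has {\it coregularity $0$}. Otherwise $(X,B_X)$ is plt. We need the following results.
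\begin{enumerate}
\item There is an $N_0$ such that every Del Pezzo orbifold has an $N_0$-complement \cite{sho}, \cite[Thm.\ 1.7]{birkar}.
\item If $\cS$ has a complement of coregularity 0, then it has a 2-complement of coregularity 0 \cite[Thm.\ 4]{ffmp}.
\item If $\lfloor B_X\rfloor$ is disconnected, then it consists of two sections of a $\PP^1$-fibration on $X$, and the rest of $B_X$ is vertical \cite[4.37]{kol13}.
\item For every $\epsilon>0$, the surfaces underlying $\epsilon$-log canonical log Del Pezzo pairs form a bounded family \cite{alexeev}.
\end{enumerate}
\end{say}

\begin{lem}\label{model}
Let $\Gamma$ be a smooth rational curve with $\Gamma^2>0$ on a smooth rational surface $V$. There is a birational morphism $V\to Z$, an isomorphism near $\Gamma$, such that either $Z=\PP^2$ and $\Gamma$ is a line or a conic, or $Z=\FF_e$ and $\Gamma$ is a section.
\end{lem}

Proof. The system $|\Gamma|$ is base point free. It maps $V$ birationally onto a surface of minimal degree, isomorphically near $\Gamma$. Let $Z$ be the minimal resolution of the image, and use the classification of these surfaces \cite{eh}.\qed

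\section{The number of moduli}

\begin{notation}
Let $n$ be the number of branch curves and $\nu$ the number of nodes. Let $s$ be the number of singular points of $S$ that are not Du Val and lie on no branch curve. Set
$$
x:=2+\nu-2n-s-h^0\bigl(S,-K_S-\textstyle\sum D_i\bigr).
$$
\end{notation}

\begin{prop}\label{rr}
Let $\tilde D\subset\tilde S$ be the union of the branch curves and the exceptional curves. Then
$$
h^1(T_\cS)-h^0(T_\cS)=2\rho(\tilde S)-10+\textstyle\sum_{v\subset\tilde D}(v^2+1)=k+x.
$$
\end{prop}

Proof. Both $T_\cS$ and $T_{\tilde S}(-\log\tilde D)$ push forward to the sheaf of vector fields on $S$ tangent to the $D_i$. Locally over $S$, the second sheaf is an extension of a sheaf supported on noncompact toric curves by a trivial bundle. So it has no higher direct image. Also $H^2(T_\cS)=0$ by Akizuki--Nakano vanishing. Riemann--Roch on $\tilde S$ now gives the first equality.

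If $\tilde D$ has $\tilde n$ components and $\tilde\nu$ double points, then
$$
\chi(-K-\tilde D)=11-\rho(\tilde S)-\textstyle\sum(v^2+2)-\tilde n+\tilde\nu.
$$
Let $s_0$ be the number of Du Val points off the branch curves. Using (\ref{orb}.1), we get
$$
\chi(-K-\tilde D)-\chi(T_\cS)=1+\rho(\tilde S)-2\tilde n+\tilde\nu=k+2+\nu-2n-s-s_0.
$$
The divisor $\tilde D$ is the sum of $\lceil\tilde\Delta\rceil$ and the chains over these $s_0$ points. Hence $\chi(-K-\tilde D)=\chi(-K-\lceil\tilde\Delta\rceil)-s_0$.

The divisor $-K-\lceil\tilde\Delta\rceil$ is nef over $S$, and it is the round down of the pull back of $H$. So it has the same cohomology as
$$
-K_S-\textstyle\sum D_i=K_S+\sum(1-\frac2{m_i})D_i+2H.
$$
The higher cohomology of this divisor vanishes by the Kawamata--Viehweg theorem.\qed

\begin{cor}\label{nodes}
If $x\geq1$, then $n\geq2$ and $\nu\geq2n-1+s$.
\end{cor}

Proof. The second inequality is clear, and it excludes $n=1$. Assume that $n=0$, so $s\leq 1$. If $s=0$, then $h^0(-K_S)=K_S^2+1\geq2$. If $s=1$, let $Q=v_1+\dots+v_l$ be the chain over the non Du Val point. Since $K+Q=-H+\sum A(v_i)v_i$, we get
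$$
h^0(-K_S)=\chi(-K-Q)=2+(K+Q)^2=2+H^2-A(v_1)-A(v_l)>0.
$$
In both cases $x\leq0$.\qed

\begin{prop}\label{moduli}
Consider a $2d$-dimensional family on $M_k$ with $d>k$. Then a very general orbifold in the family is K\"ahler--Einstein, and $d\leq k+x$.
\end{prop}

Proof. First we count the moduli of orbifolds with a $\CC^*$-action. The source and the sink of the action are curves or points. Let $f\leq2$ be the number of curves among them. Blowing up the points, we get a $\PP^1$-fibration with two fixed sections. Call a fiber {\it marked} if it is reducible, is nonreduced, or contains a branch curve. By \cite{ow}, the orbifold is determined by discrete data and the positions of the marked fibers.

At most $\rho(S)-f$ fibers are reducible. If $f<2$, then in a linear chart at an isolated source or sink only the two axes can give irreducible marked fibers. If $f=2$, one of the two fixed curves has self intersection $\leq0$. Its different then has degree $<2$, and every irreducible marked fiber contributes at least $\frac12$ to it. In all cases there are at most $\rho(S)+2=k+3$ marked fibers. So these orbifolds form countably many families of complex dimension at most $k$.

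A very general member of our family therefore has no $\CC^*$-action, and it is K\"ahler--Einstein by (\ref{seifert}). Its automorphism group is reductive, so $h^0(T_\cS)=0$. The Kodaira--Spencer map is injective at a general point, since otherwise the family would be trivial along a curve. Now apply (\ref{rr}).\qed

\begin{prop}\label{eight}
Every Del Pezzo orbifold has $x\leq8$.
\end{prop}

Proof. Assume that $x\geq9$. Then some branch curve $D$, of multiplicity $m$, contains at least 5 nodes. By (\ref{orb}.2), on $\tilde S$ we have $0<H\cdot D\leq 2+D^2/m-\frac52$. So $D^2>0$, and (\ref{model}) gives $\tilde S\to Z$. The push forward $H_Z=-(K_Z+\Delta_Z)$ is nef and big.

Let $Q$ be the union of the curves with coefficient $\geq\frac12$ in $\tilde\Delta$. It contains the branch curves and the chains over the nodes. Thus
$$
b:=h^0(K_Z+Q_Z)\geq h^0(K+Q)=h^1(\OO_Q)\geq\nu-n+1\geq8+n+s\geq10.
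$$
If $Z=\PP^2$, then $\deg Q_Z\leq5$ and $b\leq6$. So $Z=\FF_e$, with negative section $C_0$ and fiber $F$. Write $Q_Z\sim hC_0+\beta F$. Since $H_Z\cdot F>0$ we have $h\leq3$, and so
$$
b\leq(\beta-e-1)_++(\beta-2e-1)_+.
$$
Since $H_Z\cdot(C_0+eF)>0$, we also have
$$
\Delta_Z\cdot(C_0+eF)<e+2.\eqno{(\ref{eight}.1)}
$$
This gives $\beta\leq2e+3$, so $b\leq5$ if $e\leq1$.

Let $e\geq2$. From $H_Z\cdot C_0\geq0$, the components of $Q_Z$ other than $C_0$ meet $C_0$ at most 3 times in total. If $D$ and $C_0$ were the only possible horizontal components, we would get $b\leq2$. So there is a horizontal component $D'\neq D,C_0$.

As $D\cdot D'\geq e\geq 2$, it is a branch curve that meets $D$. Their coefficients therefore add up to at least $\frac76$. Write $\beta=2e+\beta'$ with $\beta'\geq 0$. Then (\ref{eight}.1) gives $e+3\beta'\leq11$. Together with $b\geq10$, this forces $e=11$, $\beta'=0$, $n=2$ and $s=0$.

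Now $C_0$ is disjoint from $D\cup D'$. Every other curve on $Z$ meets $D$, and by (\ref{eight}.1) it has coefficient $<\frac16$ unless it is $D$ or $D'$. By (\ref{orb}.2), $C_0$ is the only curve of $Z$ that can be exceptional over $S$.

By (\ref{orb}.3), $C_0$ lies over a singular point of $S$, which is not Du Val. Since $s=0$, this point is on $D\cup D'$. The chain joining $C_0$ to $D\cup D'$ is contracted on $Z$, so $C_0$ meets $D\cup D'$. This is a contradiction.\qed

\section{Infinite series for $k\leq 2$}

We start with a smooth Del Pezzo surface $Y$, a smooth curve $\bar E\in|-K_Y|$ and an action of $\mu_N$. Let $X'=Y/\mu_N$, let $E$ be the image of $\bar E$, and let $\Delta'$ be the branch divisor. In both of the following cases $K_{X'}+E+\Delta'\equiv0$ and $E$ is ample.

\begin{exmp}\label{covers}
For $N=6$, take
$$
Y=\bigl(u_1^2+u_2^3=f_6(z,w)\bigr)\subset\PP(3,2,1,1),\qquad \bar E=(w=0),
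$$
where $f_6$ is a general sextic and $\mu_2\times\mu_3$ acts on $u_1,u_2$. Then $X'=\PP(1,1,6)$, and $E$ is a ruling with $E^2=\frac16$. Also $\Delta'=\frac12D_1+\frac23D_2$, where the $D_i$ are sections meeting transversally in 6 points. Let $P$ be the vertex. These data amount to 7 points on $\PP^1$, so they have 4 moduli.

For $N=2$, take two general conics $E,\Gamma\subset\PP^2$. Blow up a general point of $E$ to get $X'$, and let $Y$ be the double cover branched along $\Gamma$. Then $K_Y^2=6$, $E^2=3$ and $\Delta'=\frac12\Gamma$. Pick $P\in E\cap\Gamma$. These data have 3 moduli.
\end{exmp}

\begin{say}[The orbifolds]\label{constr}
Near $P$, our pair is the quotient of $(\CC^2_{w,z},(w=0))$ by $\frac16(1,1)$, resp.\ $\frac12(0,1)$. Let $\Lambda$ be the lattice generated by $\ZZ^2$ and this weight vector. Let $g:X\to X'$ extract the toric divisor $G$ of a primitive vector $(\alpha,\beta)\in\Lambda$. Then $E\cdot G=1/(N\beta)$. For $a>0$, set $y=\alpha-(1-\beta)/a$ and
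$$
H:=-\bigl(K_X+(1-a)E+\Delta'\bigr)\equiv aE+(1-\beta)G=g^*(aE)-ayG.
$$
For $q\equiv1\bmod5$ we make the following choices.
$$
\begin{array}{c|c|c|c|c|c}
k&N&(\alpha,\beta)&1/a&y&(H\cdot E)/a\\ \hline
0&6&(q+\frac16,\frac16)&6q/5&\frac16&0\\[2pt]
1&6&(q+\frac56,\frac56)&6q+1&\frac23&\frac1{30}\\[2pt]
2&2&(q,\frac12)&2q-1&\frac12&\frac52
\end{array}
$$
Since $y>0$, we have $H\cdot G>0$. Every curve other than $E$ and $G$ meets $E\cup G$, so it has positive $H$-degree.

For $k=1,2$, set $\cS=(X,(1-a)E+\Delta')$. For $k=0$, the curve $E$ lies in the smooth locus of $X$ and $E^2=-q$. We contract it to get $\cS$. In each case $H$ is ample on $S$ and $\rho(S)=k+1$.
\end{say}

\begin{prop}\label{series}
For large $q$, these orbifolds give $d_k$-dimensional families of Sasaki--Einstein metrics on $M_k$.
\end{prop}

Proof. We check the conditions in (\ref{seifert}).

At a toric point, multiply the two primitive edge vectors by the multiplicities of the corresponding curves. The local group acts faithfully on the canonical bundle, and so is cyclic, if the difference of these two vectors is primitive. In the basis of $\Lambda$ consisting of $(1,0)$ and the weight vector, the differences at the toric points on $G$ are
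$$
\begin{array}{ll}
k=0:&(q+1,-5),\\
k=1:&(5q+1,-5)\ \mbox{ and }\ (q+1,-1),\\
k=2:&(q-1,-1)\ \mbox{ and }\ (q,-1).
\end{array}
$$
For $k=0$ there is also the image of $E$, with vectors $2(1,0)$ and $3(-1,q)$. The difference there is $(5,-3q)$. All of these are primitive. Everywhere else $S$ is smooth, and the branch curves cross transversally with relatively prime multiplicities.

The group $\pi_1(Y\setminus\bar E)$ is abelian by \cite{nori}. It is trivial since a $(-1)$-curve meets $\bar E$ once. So the open suborbifold $X\setminus(E\cup G)$ has fundamental group $\mu_N=\Lambda/\ZZ^2$. A loop around $G$ is the generator $(\alpha,\beta)$, so $\cS$ is simply connected.

For the metric we use (\ref{ke}.1), in the manner of \cite[Sec.\ 7]{kol05}. Let $\Theta\equiv H$ be effective. Then $K_S+\Delta+\Theta\equiv0$, so this pair is crepant to
$$
\bigl(X',(1-a+c)E+\Delta'+\Theta'\bigr),\qquad \Theta'\equiv(a-c)E,\quad 0\leq c\leq a,
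$$
where $\Theta'$ is effective and does not contain $E$. The pull back of $\Theta'$ to $Y$ has anticanonical degree at most $6a$. For large $q$, its multiplicities and its intersection number with $\bar E$ are therefore less than 1. By inversion of adjunction, $(S,\Delta+\Theta)$ is log canonical. Hence $(S,\Delta+\frac34\Theta)$ is klt.

Finally, $E$ is one of the finitely many components of $\tilde D$, and $G$ supports the only effective divisor in the class $H-aE$. So $\cS$ determines the data of (\ref{covers}) up to finitely many choices.\qed

\section{Complements of coregularity zero}

In this section and the next, $\cS$ is a simply connected K\"ahler--Einstein Del Pezzo orbifold with $x\geq1$.

\begin{prop}\label{zero}
If $\mld\cS<\frac1{50}$ and $\cS$ has a complement of coregularity $0$, then $x=1$ and $k\leq2$.
\end{prop}

By (\ref{compl}.2), we may fix a 2-complement $B$ of coregularity 0. First we determine $\Delta$.

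\begin{lem}\label{twocurves}
We have $\Delta=\frac12\Gamma+(1-\epsilon)C$, where $\Gamma$ and $C$ have coefficients $\frac12$ and $1$ in $B$. Moreover $\nu=3$, $s=0$ and $x=1$.
\end{lem}

Proof. Let $C_1,\dots,C_{n_1}$ be the branch curves with coefficient 1 in $B$. The other $n_2$ branch curves have multiplicity 2, so they are pairwise disjoint. Let $\nu_1$ count the nodes between two of the $C_i$, and set $\nu_2=\nu-\nu_1$.

On a dlt modification, $\lfloor B_X\rfloor$ is connected by (\ref{compl}.3), and the different on each component has degree at most 2. So $\lfloor B_X\rfloor$ is a chain or a cycle. The rest of the different has total degree 2 for a chain and 0 for a cycle. Each of the $\nu_2$ nodes contributes at least $\frac12$ to it.

If $\nu_2=0$, then $\nu\leq n$, contrary to (\ref{nodes}). So we have a chain, $\nu_2\leq4$ and $\nu_1\leq n_1-1$. Now (\ref{nodes}) gives $n_1+2n_2\leq\nu_2$. Thus $n_2=1$; call this curve $\Gamma$. If $\nu_2=3$, then $n_1=1$ and the lemma follows.

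If $\nu_2=4$, then $n_1\leq 2$ and $\nu_1=n_1-1$. Set $L=B-\sum C_i-\frac12\Gamma\geq0$. Adjunction gives $L\cdot\sum C_i\leq0$, so $L$ is disjoint from the $C_i$. The ample divisor $L+\sum C_i/m_i\equiv H$ has connected support, hence $L=0$. Then $\Gamma\sim-2(K_S+\sum C_i)$ defines an orbifold double cover of $\cS$. This is impossible.\qed

\begin{say}[A normal form]\label{normal}
The different of $B$ on $C$ has degree 2 and has a point of coefficient 1. This point must be one of the three nodes; call it $p$. The other two nodes are then smooth points of $S$.

Let $V=\tilde S$ if $p$ is singular. Otherwise let $V$ be the blow up of $\tilde S$ at $p$. The crepant pull backs $B_V\geq\Delta_V$ are effective, and (\ref{orb}.3) holds on $V$. Let $C'$ be the curve over $p$ that meets $\Gamma$. It has coefficient 1 in $B_V$. For singular $p$ this follows from (\ref{orb}.2), and for smooth $p$ from the fact that a third component of $B$ passes through $p$.

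On $V$ we have $C\cdot\Gamma=2$ and $C'\cdot\Gamma=1$. From $(K+B_V)\cdot\Gamma=0$ we get $c:=\Gamma^2\geq2$. Apply (\ref{model}) to $\Gamma$. Since $C'\cdot\Gamma=1$, the result is $Z=\FF_e$.

The horizontal part of $B_Z$ has degree 2, and $C$ is not a fiber. Hence $C$ is a section, $C'$ is a fiber, and there is one more section $\Sigma$, with coefficient $\frac12$. Adjunction on $C$ gives
$$
B_Z=C+C'+\tfrac12\Gamma+\tfrac12\Sigma,\qquad \Sigma\cap C=\emptyset,\qquad \Sigma^2=c-4,\qquad \Sigma\cdot\Gamma=c-2.
$$
Since $B_V\geq0$, the map $V\to Z$ blows up only points where the boundary has multiplicity $\geq1$, and none on $\Gamma$. So there are three kinds of blow ups:
\begin{enumerate}
\item {\it toric} ones, at double points of the reduced part of the boundary;
\item {\it free} ones, at a point of a reduced component that lies on no other component;
\item those over $o:=C'\cap\Sigma$, all at double points of the boundary.
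\end{enumerate}
Thus $R:=\lfloor B_V\rfloor$ is a chain from $C'$ to $C$, and $R-C$ is the exceptional set over $p$. The minimum of $A$ is attained on $R$.

The divisor $\Theta:=B_V-\Delta_V\equiv H$ is effective, and it contains each $v\subset R$ with coefficient $A(v)$. The total transform of the exceptional curve of a free blow up on $v$ has $H$-degree $A(v)$. We also use that a curve of $\Gamma$-degree at least 2 is not exceptional over $S$, and so has positive $H$-degree.
\end{say}

\begin{lem}\label{three}
$c=3$.
\end{lem}

Proof. If $c=2$, then $\Sigma$ is exceptional over $S$ by (\ref{orb}.3). It does not lie over $p$, so on $V$ it does not meet $C'$. Thus $o$ is blown up and $\Sigma^2\leq-3$. The chain containing $\Sigma$ lies in the support of $B_V$ and is disjoint from $R$, so it meets neither $C$ nor $\Gamma$. This contradicts $s=0$.

Let $c\geq4$. Then $\Sigma$ is not exceptional, and on $V$ we have $0<H\cdot\Sigma\leq 2+\Sigma^2-\frac12(c-2)$. So $\Sigma^2\geq0$. Also $\Theta\geq\frac12\Sigma$. If a member of $|\Sigma|$ contains a curve $v\subset R$, then $\tau(v)\geq A(v)+\frac12$. By (\ref{ke}.2) this gives $A(v)\geq\frac14$.

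Hence no member of $|\Sigma|$ contains $R$. Since $h^0(V,\Sigma)=\Sigma^2+2$ and $h^0(R,\Sigma|_R)=\Sigma\cdot R+1$, we get $\Sigma^2=0$ and $\Sigma\cdot C'=1$. So $c=4$ and $o$ is not blown up.

Now $|\Sigma|$ is a ruling whose fibers have $H$-degree $A(C')$, and $R-C'$ lies in one fiber. So $A(C')<\frac1{50}$, while $A\geq\frac14$ on $R-C'$. The exceptional curve of a free blow up lies in a fiber, so every free blow up is on $C'$. There is at least one, since otherwise $R-C$ would support a fiber of the other ruling. The fiber through the blown up point then transforms into a curve of $H$-degree 0 and $\Gamma$-degree 2, which is impossible.\qed

\begin{say}[Proof of (\ref{zero})]\label{pfzero}
Contract $\Sigma\subset Z$ to get $\PP^2$. There $C$ and $C'$ are lines and $\Gamma$ is a conic.

The curves over $o$, together with $\Sigma$, form a chain $e_1=\Sigma,\dots,e_\alpha=G$ that ends at $C'$. The curve $G$ is not exceptional over $S$, since it is not in $R$. Suppose that another $e_i$ is not exceptional, and take the one nearest to $G$. It and $G$ are $(-1)$-curves. As $s=0$, only $(-2)$-curves lie between them. This contradicts negative definiteness.

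So $G$ is the only $(-1)$-curve of the chain, and the other $e_i$ are exceptional $(-2)$-curves. With $\mathcal G=\sum ie_i$ we obtain
$$
\Theta=\textstyle\sum_{v\subset R}A(v)v+\frac1{2\alpha}\mathcal G,\qquad H\cdot\mathcal G=\alpha A(C')-\frac12.
$$
If there are $\ell$ free blow ups, counting curves gives $\rho(S)\leq1+\ell$. So it is enough to show that $\ell\leq2$.

Let $W$ be the divisor obtained by blowing up $C\cap C'\in\PP^2$. If it is not on $V$, extract it and add it to $R$. The lines through this point give a ruling with section $W$. Its fibers have $H$-degree $h:=A(W)$. There is no free blow up on $W$, since the corresponding line would have $H$-degree 0 and $\Gamma$-degree 2.

Each $v\subset R-W$ is the weighted blow up with some relatively prime weights $(i,j)$ along $C',C$. Set
$$
\mu(v)=|i-j|,\qquad\kappa(v)=\min(i,j)/\mu(v),\qquad\theta(v)=A(v)/\mu(v).
$$
The curve $v$ lies in the fiber $F'\supset C'+\mathcal G$ if $i>j$, and in the fiber $F''\supset C$ if $i<j$. Both $v$ and the exceptional divisors of the free blow ups on $v$ appear there with multiplicity $\mu(v)$. Sum over the free blow ups in one of these two fibers. Since $G$ and $C$ have positive degree, we get
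$$
\textstyle\sum\mu(v)^2\theta(v)<h.\eqno{(\ref{pfzero}.1)}
$$
The piecewise linear extension of $A$ to the quadrant of weights is convex, because $H\cdot v\geq0$ for all $v\subset R$. So for $v$ and $v'$ in different fibers,
$$
\theta(v)+\theta(v')\geq h\bigl(1+\kappa(v)+\kappa(v')\bigr).\eqno{(\ref{pfzero}.2)}
$$

Suppose that both $v$ and $v'$ carry free blow ups. Then $1+\kappa(v)+\kappa(v')<\mu(v)^{-2}+\mu(v')^{-2}$. A nonzero $\kappa$ is at least $1/\mu$, so $\{v,v'\}=\{C,C'\}$. The line joining the two blown up points then has $H$-degree 0 and $\Gamma$-degree 2, which is impossible.

So all free blow ups are in one fiber. Call it the near fiber, and call the other one the far fiber. Assume that $\ell\geq3$. Let $t_0$ be the minimum of $\theta$ on the far fiber, and let $t$ be the largest multiple of the far fiber contained in $\Theta$. If the far fiber is $F''$, then $t=t_0$. If it is $F'$, then $t=\min(t_0,\frac1{2\alpha})$, and $H\cdot\mathcal G\leq h$ gives
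$$
\tfrac1{2\alpha}\geq A(C')/(1+2h).\eqno{(\ref{pfzero}.3)}
$$
In both cases $t_0\leq(1+2h)t$.

In $\Theta$, replace $t$ times the far fiber by $t$ times the near fiber. For $v\subset R$ in the near fiber this shows that $\tau(v)\geq A(v)+t\mu(v)$. Thus $t\leq2\theta(v)$ by (\ref{ke}.2), and (\ref{pfzero}.2) gives
$$
h\bigl(1+\kappa(v)\bigr)\leq\theta(v)+t_0\leq(3+4h)\,\theta(v).\eqno{(\ref{pfzero}.4)}
$$
By (\ref{pfzero}.1), some $v$ in the near fiber has $\theta(v)<h/3$. So $\theta>2h/3$ on the far fiber. Altogether $\mld\cS\geq h/(3+4h)$, and hence $h<0.07$.

Combining (\ref{pfzero}.1) and (\ref{pfzero}.4), we get
$$
\textstyle\sum\mu(v)^2\bigl(1+\kappa(v)\bigr)<3+4h<4.
$$
Each summand is a positive integer, and it equals 1 only for $C$ and $C'$. If the far fiber is $F''$, the same computation bounds the sum strictly by 3. So $\ell=3$ and all three free blow ups are on $C$.

In this case $R-C=C'$ on the original $V$, since the last toric blow up would leave a $(-1)$-curve. Thus $h=A(C')+\epsilon$, and (\ref{pfzero}.1) gives $A(C')>2\epsilon$. By (\ref{pfzero}.3), $t=\frac1{2\alpha}>\sqrt3\,\epsilon$. Also $\alpha\geq2$, since $A(C')<\frac12$. On $S$ we have
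$$
G^2=\tfrac1{\alpha-1}-\tfrac1\alpha>0,\qquad C^2=\tfrac1{\alpha-1}-2<0.
$$
So $H=L+\epsilon C$, where $L=\frac12G$ is nef and $L-tC$ is pseudo-effective. Set $\lambda=L\cdot C>0$. Then $L^2\geq t\lambda$, and
$$
\begin{array}{ll}
\vol(H-uC)\geq H^2-2\lambda u&\mbox{for }0\leq u\leq\epsilon,\\
\vol(L-uC)\geq(1-u/t)^2L^2&\mbox{for }0\leq u\leq t.
\end{array}
$$
Integrating gives $H^2\cdot(\sigma(C)-\epsilon)\geq\lambda(t^2/3-\epsilon^2)>0$. Since $A(C)=\epsilon$, this contradicts (\ref{ke}.2).\qed
\end{say}

\section{Purely log terminal complements}

\begin{prop}\label{plt}
There is an $\epsilon_0>0$ with the following property. If $\mld\cS<\epsilon_0$ and $\cS$ has no complement of coregularity $0$, then either $k+x\leq3$, or $k+x=4$ and $k\leq1$.
\end{prop}

We begin by excluding two kinds of fibrations.

\begin{lem}\label{vertical}
Let $X\to S$ be a birational morphism, and let $X\to\PP^1$ be a $\PP^1$-fibration. Let $Q\subset X$ be a curve that contains all exceptional curves and all horizontal branch curves. Then $Q$ is neither a union of two disjoint sections, nor an irreducible bisection that meets the other branch curves in at most $3$ points.
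\end{lem}

Proof. Suppose otherwise. Let there be $n'$ vertical branch curves, lying in $f$ fibers. By (\ref{nodes}) there is a node, so $f\geq1$. Fibers are trees, so the vertical curves contribute at most $-n'-f$ to $\nu-2n$.

A component of $Q$ that is a branch curve contributes its number of nodes minus 2. An exceptional component contributes at most 1, and only if it separates two branch curves. So a section contributes at most $f-1$. The bisection contributes at most 1, and it contributes 1 only if $n'\geq2$. In both cases $\nu-2n\leq-2$, contrary to (\ref{nodes}).\qed

\begin{notation}
Fix an $N_0$-complement $B$ and a curve $E\subset\tilde S$ with $a:=A(E)=\mld\cS<1/N_0$. Then $E$ is a log canonical place of $B$. By (\ref{compl}.3) and (\ref{vertical}) it is the only one. Every other divisor therefore has log discrepancy $\geq1/N_0$ for $B$.

Let $X\to S$ extract $E$; thus $X=S$ if $E$ is a branch curve. Let $\Delta'$ be the transform of $\Delta$ with $E$ omitted. Its multiplicities are at most $N_0$. Set
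$$
L:=-(K_X+E+\Delta')=H-aE\sim_\QQ B_X-E-\Delta'\geq0.
$$
The surface $X$ is of Fano type, so nef divisors on it are semiample and every minimal model program can be run. On any contraction of $X$ that keeps $E$, the pair given by $E+\Delta'$ is plt.
\end{notation}

\begin{lem}\label{notbig}
If $a$ is small enough, in terms of $N_0$ only, then $\tau(E)=a$.
\end{lem}

Proof. Set $\delta=\tau(E)-a$. By (\ref{ke}.2), $0\leq\delta\leq2a$. Assume that $\delta>0$. It is enough to bound $\delta$ from below in terms of $N_0$.

The divisor $M=L-\delta E$ is pseudo-effective but not big, and $E$ is not in its negative part. Contract the negative part. Then either $M$ defines a fibration, or $M\equiv0$. In the second case run the minimal model program for $K+E+\Delta'\equiv-\delta E$. It does not contract $E$, and it ends with a fibration or with a surface of Picard number 1.

Suppose that we have a fibration, with general fiber $F$. Then $M\cdot F=0$, and $E\cdot F>0$ since $H$ is big. Hence $F$ is rational and $(1+\delta)E\cdot F+\Delta'\cdot F=2$. So $E\cdot F=1$ and $\delta\geq1/N_0!$.

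If the Picard number is 1, then $\delta E^2=2-\deg\Diff_E(\Delta')$. The coefficients of this different are of the form $1-\frac1e$. Comparing with $B$ gives $e\leq N_0$, so $\delta E^2\geq1/N_0!$. The surface is a $1/N_0$-log canonical Del Pezzo surface. By (\ref{compl}.4), $E^2\leq K^2$ is bounded, and we are done.\qed
\medskip

From now on assume that $\tau(E)=a$. Then $L$ is not big, and $E$ is not in its negative part. Let $g:X\to X'$ contract this negative part. Each connected component of it meets $E$, since otherwise it would have negative $H$-degree. The image $L'$ of $L$ is either numerically trivial or a positive multiple of the fiber of a fibration.

\begin{say}[Comparing the moduli]\label{compare}
Let $X\to X^*$ be a contraction that keeps $E$. Call a point of $E\subset X^*$ {\it special} if it is singular or lies on $\Delta'$. There the pair is a quotient $(\CC^2,(w=0))/\mu_e$ with $e\geq2$, where $\mu_e$ acts faithfully on the second coordinate.

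Assume that the following conditions hold.
\begin{enumerate}
\item Every contracted curve maps to a special point.
\item $K_X+E+\Delta'$ is at most the pull back of $K_{X^*}+E+\Delta'$.
\item $-(K_{X^*}+(1-\frac1m)E+\Delta')$ is ample for large $m$.
\end{enumerate}
For a large prime $m$, we get a Del Pezzo orbifold $\cS^*=(X^*,(1-\frac1m)E+\Delta')$. We claim that its invariants satisfy
$$
k^*+x^*=k+x.
$$

Indeed, the curves contracted by $\tilde S\to\tilde X^*$ have log discrepancy $\leq1$ for $(X^*,E+\Delta')$. The curves of $\tilde X^*$ over a special point have positive log discrepancy. So blowing up a point on just one curve of the boundary there leads only to log discrepancies $>1$. Hence $\tilde S\to\tilde X^*$ blows up only double points of $\tilde D^*$.

Such blow ups do not change the middle expression in (\ref{rr}). The preimage of $\tilde D^*$ differs from $\tilde D$ only by $(-1)$-curves, by (\ref{orb}.3). These contribute 0, which proves the claim.
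\end{say}

\begin{say}[Proof of (\ref{plt}) when $L'\not\equiv0$]
Let $F$ be a general fiber. Then $E\cdot F>0$ and $(E+\Delta')\cdot F=2$. Since $L\cdot E>0$, the curve $E$ meets $\Delta'$ in at most 3 points. By (\ref{vertical}), $E$ is not a bisection. So it is a section, and the horizontal part of $\Delta'$ is $\frac12\Gamma$ with $\Gamma\cdot F=2$.

On $X'$, every fiber component has positive degree with respect to $L'+aE$, so it meets $E$. Contract all but one component of each fiber to get $X^*$. This contraction is crepant for $E+\Delta'$.

No curve is contracted to a nonspecial point of $E$. Indeed, a divisor with log discrepancy $\leq1$ over such a point has log discrepancy exactly 1 and arises from repeated blow ups along $E$. It would appear on $X'$, and it would separate $E$ from the remaining component of its fiber.

So (\ref{compare}) applies, with $k^*=1$. If $f$ fibers of $X^*$ are branch curves, then $n^*\geq2+f$ and $\nu^*\leq3+2f$. Thus $x^*\leq1$ and $k+x\leq2$.\qed
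\end{say}

\begin{say}[Proof of (\ref{plt}) when $L'\equiv0$]\label{cy}
Here $aE$ is the image of $H$, so $E$ is ample on $X'$. The contracted curves have log discrepancy $<1$, hence they map to special points. So (\ref{compare}) applies with $X^*=X'$.

Let $N$ be the order of $K_{X'}+E+\Delta'$, and let $Y\to X'$ be the associated cyclic cover. The preimage $\bar E$ of $E$ is ample, $(Y,\bar E)$ is plt, and $K_Y+\bar E\sim0$. So $Y$ is a Del Pezzo surface with Du Val singularities, and $\bar E$ is an elliptic curve in its smooth locus. The group $\mu_N$ acts on $H^0(K_{\bar E})$ by a faithful character $\chi$. Since $E$ is rational, $N\in\{2,3,4,6\}$. There are 4 special points if $N=2$, and 3 otherwise.

Let $N=2$. If $E$ is a branch curve, then $g$ contracts at least one curve, since otherwise $Y$ would be an orbifold cover of $\cS$. If $E$ is exceptional over $S$, then it has at most 2 special points on $X$, so $g$ contracts at least two curves. In both cases $k>k^*$, hence $x^*\geq2$.

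All nodes of $\cS^*$ lie on $E$. So $x^*\geq2$ forces $x^*=2$ and $\nu^*=4$. Then $X'$ is smooth along the ample curve $E$, and $\rho(X')\leq2$ by (\ref{model}). Thus $k+x\leq3$.

Let $N\geq3$. Contraction with a generator of $K_Y+\bar E$ identifies $H^1(T_{\cS^*})$ with the $\chi$-eigenspace of $H^1(Y,\Omega^{[1]}_Y(\log\bar E))$. Here $\Omega^{[1]}$ denotes reflexive differentials. We have the exact sequence
$$
H^2(Y,\CC)=H^1(Y,\Omega_Y^{[1]})\to H^1\bigl(Y,\Omega_Y^{[1]}(\log\bar E)\bigr)\to H^1(\bar E,\OO_{\bar E}).
$$
The last term has character $\bar\chi\neq\chi$. The eigenspaces of $\chi$ and $\bar\chi$ in $H^2(Y,\CC)$ have the same dimension, so
$$
2(k+x)+\rho(X')\leq\rho(Y)\leq10-K_Y^2.
$$
Hence $k+x\leq4$. If equality holds, then $K_Y^2=1$, $k^*=0$ and $x^*=4$. For $N=3,4$ the components of $\Delta'$ are disjoint, so $\nu^*\leq3$ and $x^*<4$. Thus $N=6$ and $E^2=\frac16$ on $X'$. The next lemma completes the proof.\qed
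\end{say}

\begin{lem}\label{lattice}
In (\ref{cy}), assume that $N=6$, $\rho(X')=1$ and $E^2=\frac16$ on $X'$. Then $k\leq1$.
\end{lem}

Proof. The special points $p_2,p_3,p_6$ have types $\frac1e(c_e,1)$ for $e=2,3,6$. Since $\sum c_e/e\equiv\frac16\bmod\ZZ$, we can take $c_2=c_3=c$ and $c_6=c+1$. Set $\lambda=c+1/a$, and choose $c$ so that $0\leq\lambda<6$.

The curves contracted by $g$ are toric. Represent each one by its primitive vector times its orbifold multiplicity. This is a vector $(\alpha,\beta)$ with $0<\beta<1$, which we call a {\it vertex}. As in (\ref{constr}), set $y=\alpha-(1-\beta)/a$. Then
$$
y\equiv-(1-\beta)(c_e+1/a)\mod\ZZ.
$$
The contracted curves have positive $H$-degree. This says that, over each $p_e$, the points $(\beta,y)$ are the corners of a strictly concave graph from $(0,0)$ to $(1,0)$.

Define the {\it cost} of a vertex to be $\gamma=6y/(e\beta)$. It is positive and decreases along each graph. Let $\gamma_e$ be the cost of the first vertex over $p_e$, or 0 if there is none. Then
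$$
H\cdot E=\tfrac a6(1-\gamma_2-\gamma_3-\gamma_6)\geq0.
$$
If $E$ is a branch curve, then the inequality is strict, $\lambda$ is an integer, and $k$ is the number of vertices. Otherwise $k$ is one less than the number of vertices.

The possible costs are listed below, with $u\in\ZZ$. The {\it window} of a vertex is the interval of those $\lambda$ for which $0<\gamma\leq1$.
$$
\begin{array}{c|c|c|l}
e&1-\beta&\gamma&\mbox{windows}\\ \hline
2&\frac12&6u-3\lambda&[\frac53,2),\ [\frac{11}3,4),\ [\frac{17}3,6)\\[3pt]
3&\frac13&3u-\lambda&[2,3),\ [5,6)\\[3pt]
3&\frac23&6u-4\lambda&[\frac54,\frac32),\ [\frac{11}4,3),\ [\frac{17}4,\frac92),\ [\frac{23}4,6)\\[3pt]
6&\frac r6&\frac{6u-r(\lambda+1)}{6-r}&[\frac{6(u-1)}r,\frac{6u}r-1),\quad1\leq u\leq r\leq5
\end{array}
$$
Consider two vertices over the same point. By concavity, the first has the larger cost and the smaller value of $y/(1-\beta)$. The latter is the distance from $\lambda$ to the right end of the window. It follows that the window of the first vertex lies strictly inside that of the second, at both ends.

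This can happen only for $e=6$. The next table lists all cases, with the range of $\lambda$ in which the first cost exceeds the second. The last column bounds the cost of any vertex over $p_2$ or $p_3$ in that range.
$$
\begin{array}{c|c|c|c|c}
\mbox{first }(r,u)&\mbox{second }(r,u)&\lambda\in&\gamma_6&\mbox{other cost}\\ \hline
(5,2)&(1,1),\ (2,1)&[\frac65,\frac43)&>\frac13&>\frac23\\[3pt]
(4,2)&(1,1)&[\frac32,\frac53)&>\frac23&\mbox{no vertex}\\[3pt]
(3,2)&(1,1)&[2,\frac52)&>\frac12&>\frac12\\[3pt]
(5,3)&(1,1),\ (3,2)&[\frac{12}5,\frac52)&>\frac12&>\frac12\\[3pt]
(4,3)&(1,1)&[3,\frac{10}3)&>\frac13&\mbox{no vertex}\\[3pt]
(5,4)&(1,1),\ (2,2)&[\frac{18}5,\frac{15}4)&>\frac14&>\frac34
\end{array}
$$

If $E$ is a branch curve, then the integer $\lambda$ is an interior point of the window of every vertex. This leaves only $e=6$ and $r\leq2$. By the second table there is then at most one vertex.

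It remains to show that there cannot be three vertices. They cannot lie over three different points. Indeed, the windows for $e=2$ and $e=3$ overlap only in $[\frac{17}3,6)$, while those for $e=6$ lie in $[0,5)$. Two vertices over $p_6$ and one elsewhere would have total cost $>1$, by the second table. Three vertices over $p_6$ would have to be $(5,3),(3,2),(1,1)$. These are collinear, contrary to strict concavity.\qed

\section{Einstein metrics on $k\#(S^2\times S^3)$}

We now prove (\ref{main}).

For $k\leq2$, part (1) follows from (\ref{series}). The local groups grow with $q$, so there are infinitely many types.

For $k\geq3$ and $q\geq2$, consider the links of
$$
u_1u_2=\textstyle\prod_{i=0}^k\bigl(z^{q+1}-c_iw^q\bigr),
$$
where the $c_i$ are distinct and nonzero. If the $c_i$ are the $(k+1)$st roots of unity, then the link is $M_k$ and it is Sasaki--Einstein by \cite{cs}; see also \cite[Thm.\ 1.4]{lst}. Moving the $c_i$ is a deformation that is equivariant for a maximal torus of automorphisms. By \cite[Cor.\ 41]{vc}, a Sasaki--Einstein metric persists under every small deformation of this kind. The $c_i$ up to a common factor give $k$ complex parameters. Again the local groups grow with $q$.

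Next, take a $2d$-dimensional family on $M_k$ with $d>k$. By (\ref{moduli}), a very general member is K\"ahler--Einstein, with $x\geq1$ and $d\leq k+x$. So the bound in (3) follows from (\ref{eight}).

This bound is attained by the links of $u_1^2+u_2^3=f_{11}(z,w)$. For $f_{11}=z^{11}+w^{11}$ the link is $S^5$, and it is Sasaki--Einstein by \cite[Thm.\ 3.16]{bmk} or \cite[Thm.\ 1.4]{lst}. The same holds for nearby $f_{11}$, by \cite{vc}. Binary forms of degree 11 have 8 moduli. (The count of 20 real parameters in \cite{bmk} drops to 16 once all linear changes of $z,w$ are taken into account.)

Finally, assume that $2d>d_k$. We may take $\epsilon_0\leq\frac1{50}$ in (\ref{plt}). If $\mld\cS<\epsilon_0$, then (\ref{zero}) and (\ref{plt}) show that either $k\leq2$ and $d\leq3$, or $k\leq1$ and $d\leq4$. Both contradict $2d>d_k$.

So $\mld\cS\geq\epsilon_0$. By (\ref{compl}.4), the surfaces $S$ form a bounded family that does not depend on $k$. The multiplicities $m_i$ are at most $1/\epsilon_0$, and the degree of $\Delta$ is bounded since $-K_S-\Delta$ is ample. So there are only finitely many types. This proves (2).\qed

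\begin{complem}
The metrics of (\ref{series}) have the following further properties.
\begin{enumerate}
\item They are quasi-regular. Their orbifolds have finite automorphism groups, so the identity component of the isometry group is $S^1$.
\item For $k=0$ they live on the links of $u_1^2+u_2^3=w\,f_6(z,w^q)$.
\end{enumerate}
\end{complem}

\end{document}
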